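\documentclass[12pt, a4paper]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newcommand{\proj}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}^n_{g,k}}
\newcommand{\seq}{\subseteq}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{quest}{Question}
\numberwithin{equation}{section}

\title{The Moduli Map on Every Component of the Severi Varieties of K3 Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cT$ be the stack of immersed curves of geometric genus $h=k^2(g-1)+1-n$ in $|kL|$, where $(X,L)$ runs over the primitively polarized K3 surfaces of genus $g$. Kemeny and Ciliberto--Flamini--Galati--Knutsen constructed components on which the moduli map $\eta:\cT\to\mathcal{M}_h$ is generically finite. We prove that $\eta$ is generically finite on \emph{every} component once $h\geq 64$, with no further condition on $g$, $k$ or $n$. For $h\geq 67$ we show that the abstract curve determines the surface up to a common rational K3 cover. It follows that $\eta$ is then generically injective on at least one component, and on all of them if $k^2\leq 2h-2$.
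\end{abstract}

\section{Introduction}

A general smooth curve of large genus on a K3 surface remembers the surface. In this article we study what survives of this when the curve has arbitrarily many singularities and only its normalization is given.

\begin{quest}
Let $(X,D)$ be a general member of a maximal family of K3 surfaces carrying an integral curve of geometric genus $h$. Does the normalization of $D$ determine $(X,D)$ up to finitely many choices? Does it determine the pair uniquely?
\end{quest}

The maximal families have not been classified. A degeneration argument reaches only those which contain the chosen limit curve, so we shall argue directly at the general point of an arbitrary family. We work over $\C$, and all K3 surfaces are projective.

\subsection{The number of moduli on an arbitrary component}

We use the notation of \cite{kemeny}. For $g\geq 3$, let $\mathcal{B}_g$ be the stack of primitively polarized K3 surfaces $(X,L)$ with $L^2=2g-2$, and set
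$$p(g,k):=k^2(g-1)+1,\qquad h:=p(g,k)-n .$$
The points of $\cT$ are the pairs $(f:C\to X,L)$, where $C$ is a smooth curve of genus $h$, the map $f$ is unramified and birational onto its image, and $f_*C\in|kL|$. This stack is nonempty \cite{chen} and smooth of dimension $h+19$, and each of its components dominates $\mathcal{B}_g$; see \cite[\S 1.1]{kemeny}. The maps with nodal image form an open substack $\mathcal{V}^n_{g,k}$, the universal Severi variety. Forgetting everything but $C$ defines
$$\eta\;:\;\cT\to\mathcal{M}_h .$$

For $n=0$ the general fibre of $\eta$ is known, by \cite{mori-mukai}, \cite{mukai}, \cite{clm1}, \cite{clm2} and \cite{cd}. For arbitrary $n$, Kemeny \cite[Thms.\ 1.1, 1.2]{kemeny} found one component on which $\eta$ is generically finite, provided $h\geq l_g$. Here $12\leq l_g\leq 15$ if $k=1$ and $g\geq 11$, and $15\leq l_g\leq 18$ if $k\geq 2$ and $g\geq 8$. Ciliberto, Flamini, Galati and Knutsen \cite{cfgk} obtained results of the same shape, which reach $h\geq 11$ for $k\geq 5$ and $g\geq 7$.

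If $k=1$ and $h\geq 4$, then $\mathcal{V}^n_{g,k}$ is irreducible by Bruno and Lelli-Chiesa \cite{bl}, and one component is enough. For $k\geq 2$, irreducibility results in the literature require, as far as we know, that $n$ be small compared with $p(g,k)$. Finiteness on all components was asserted by Halic \cite{halic} under an upper bound on $n$, by an argument which is questioned in \cite[\S 4]{kemeny}. Our main result removes the restriction to one component, uniformly in $g$, $k$ and $n$.

\begin{thm}\label{finiteness}
If $h\geq 64$, then $\eta$ is generically finite on every irreducible component of $\cT$, and in particular on every component of $\mathcal{V}^n_{g,k}$. More generally, if $h\geq 37$, then on every component the general fibre of $\eta$ has dimension at most $\max\{0,\,22-h/3\}$.
\end{thm}

The bound $64$ is larger than those for a single component, and some increase is forced by the absence of a condition on $g$. For $(g,k,n)=(3,4,0)$ the curves have genus $33$, they are base loci of pencils of quartics, and the general fibre of $\eta$ is a curve \cite{cd}. Hence the optimal uniform bound lies between $34$ and $64$. We have not been able to determine it.

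\subsection{Recovering the surface from the curve}

By a \emph{K3 cover} of $X$ we mean a dominant rational map $Y\dashrightarrow X$ from a K3 surface. In large genus, K3 covers are the only possible source of ambiguity.

\begin{thm}\label{torelli}
Let $X$ be any K3 surface of Picard rank one. Let $f:C\to X$ be the normalization of a very general member of an $h$-dimensional irreducible family of integral curves on $X$ of geometric genus $h\geq 67$. Let $f':C\to X'$ be a morphism to any K3 surface, unramified and birational onto its image. Then there are a K3 surface $Y$, a morphism $f_Y:C\to Y$ and K3 covers $\pi:Y\dashrightarrow X$ and $\pi':Y\dashrightarrow X'$ with $f=\pi\circ f_Y$ and $f'=\pi'\circ f_Y$.
\end{thm}

\begin{thm}\label{injectivity}
Assume $h\geq 67$.
\begin{enumerate}
\item If $k^2\leq 2h-2$, then the fibre of $\eta$ through a very general point of any component of $\cT$ is a single point.
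\item For every $k$, there is a component of $\cT$ on which $\eta$ is generically injective.
\end{enumerate}
\end{thm}

These may be compared with the reconstruction theorems of Mukai's program \cite{feyzbakhsh}, \cite{clw}, which start from the curve $D\seq X$ itself and not from its normalization.

The proofs begin with a dimension count. If the general curve of a Severi variety of $X$ also maps to another K3 surface, then fixing that surface $X'$ costs at most $19$ parameters. We obtain a family of curves in $X\times X'$ of dimension at least $h-19$. Their normal bundles have so many sections that most of them lie in a line subbundle (Section \ref{bundles}). This subbundle integrates to a surface dominating both $X$ and $X'$. The key point is that such a surface cannot be of general type (Proposition \ref{moving}): its branch curve in $X$ would have to move in more dimensions than its genus allows.

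Several ingredients are classical. Lemma \ref{castelnuovo} is a variant of results of Accola \cite{accola} and Coppens--Keem--Martens \cite{ckm}. Proposition \ref{hyperelliptic} uses the Grauert--M\"ulich method; for restrictions of $T_X$ to smooth curves compare \cite{dh}. The computation in Lemma \ref{numerical} is of the kind made by Dedieu \cite{dedieu} for self-maps.

\section{Curves on covers of a K3 surface}\label{covers}

In this section we fix a way of counting parameters and collect some facts on generically finite covers.

The symbol $\kk$, with or without decorations, denotes a countable algebraically closed subfield of $\C$. Let $a$ be a complex point of a parameter space defined over $\kk$, such as a Hilbert scheme, a Picard scheme or $\mathcal{B}_g$. We write $\td(a/\kk)$ for the dimension of the closure of $a$ over $\kk$, and $\kk\langle a\rangle$ for the smallest algebraically closed extension of $\kk$ over which $a$ is defined. Thus
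$$\td(a,b/\kk)=\td(a/\kk)+\td(b/\kk\langle a\rangle).$$
If $a$ has only countably many conjugates under $\Aut(\C/\kk)$, then it is defined over $\kk$.

Let $P$ be a smooth projective variety defined over $\kk$. A \emph{curve in $P$} is a morphism $\psi:C\to P$ from a smooth connected projective curve which is birational onto its image. We identify it with the Hilbert point of $\psi(C)$. After shrinking, the closure $T$ of this point over $\kk$ is smooth and carries a family of smooth curves $\cC\to T$ with a map $\cC\to P$. If $\psi$ is unramified, with normal bundle $N_\psi$, then the tangent space of $T$ at $\psi$ is a subspace
$$U_\psi\seq H^0(C,N_\psi),\qquad \dim U_\psi=\td(\psi/\kk).$$
If $U_\psi$ generates a subsheaf of rank $\rho$, then the image of $\cC\to P$ has dimension $\rho+1$, by generic smoothness.

The following is due to Arbarello and Cornalba \cite{ac}; see also \cite[\S 2]{ds}.

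\begin{lem}\label{ac}
Let $f:C\to Y$ be a curve in a smooth projective surface defined over $\kk$, and let $R_f$ be the zero divisor of $df$. Then $\td(f/\kk)\leq h^0(K_C-f^*K_Y-R_f)$.
\end{lem}

In particular, a curve of genus $h$ in a K3 surface has $\td\leq h$. We call $f:C\to X$ \emph{generic} (over $\kk$) if $X$ is a K3 surface of Picard rank one defined over $\kk$, the genus of $C$ is $h\geq 2$, and $\td(f/\kk)=h$. Surfaces of degree two are allowed. As $K_C$ is base point free, a generic curve is unramified. It has $U_f=H^0(K_C)$, and its Kodaira--Spencer map is multiplication by the class $e\in H^1(T_C^{2})$ of the normal sequence
\begin{equation}\label{normal}
0\to T_C\to f^*T_X\to K_C\to 0 .
\end{equation}
A \emph{cover} of $X$ is a surjective morphism $Z\to X$ from an integral projective surface.

\begin{lem}\label{fixed}
Let $f:C\to X$ be generic over $\kk$, and suppose that $f$ lifts to a cover $Z\to X$ defined over $\kk$. Let $\widetilde Y\to Z$ be a resolution defined over $\kk$. Then $f$ lifts to a curve in $\widetilde Y$ disjoint from the ramification divisor of $\widetilde Y\to X$. The minimal model $Y$ of $\widetilde Y$ is a K3 surface of Picard rank one, and the lift avoids the exceptional curves of $\widetilde Y\to Y$.
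\end{lem}
\begin{proof}
The curve $f(C)$ is not defined over $\kk$. So $f$ lifts to a curve $\tilde f$ in $\widetilde Y$ which is not contained in the ramification divisor $R\in|K_{\widetilde Y}|$. Lemma \ref{ac} gives $h\leq h^0(K_C-\tilde f^*R)$, whence $\tilde f^*R=0$. The exceptional curves lie in $R$. The image $D$ of $C$ in $Y$ therefore has $K_Y\cdot D=0$ and $D^2\geq 2h-2>0$. Since $K_Y$ is nef and effective, the Hodge index theorem gives $K_Y=0$. Finally, $H^2(Y,\mathbb{Q})$ contains the transcendental part of $H^2(X,\mathbb{Q})$, of dimension $21$. So $Y$ is a K3 surface of Picard rank one.
\end{proof}

\begin{lem}\label{countable}
Let $\pi:Y\dashrightarrow X$ be a dominant rational map of K3 surfaces. If one of the surfaces is defined over $\kk$, then so are the other surface and $\pi$.
\end{lem}
\begin{proof}
Suppose $X$ is defined over $\kk$. On a resolution of $\pi$, the ramification divisor consists of exceptional curves. Hence the branch curve is a union of rational curves, and it is defined over $\kk$ by Lemma \ref{ac}. Finite \'etale covers of its complement are also defined over $\kk$, so the same holds for $(Y,\pi)$. In particular, a K3 surface has only countably many K3 covers.

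Now fix $Y$. The transcendental lattice of $X$ embeds into that of $Y$ as a Hodge structure, with the form multiplied by $\deg\pi$. By the Torelli theorem this leaves countably many surfaces $X$. For each of them there are countably many $\pi$, by the first part and the countability of $\Aut(Y)$. So if $Y$ is defined over $\kk$, then $(X,\pi)$ has countably many conjugates.
\end{proof}

We shall produce covers by the following integrability statement.

\begin{lem}\label{integrable}
Let $\psi:C\to P$ be an unramified curve with $\td(\psi/\kk)=m$. Let $A\seq N_\psi$ be a line subbundle, and suppose that $u:=\dim (U_\psi\cap H^0(A))$ satisfies $2u\geq m+2$. Then $\psi(C)$ lies on an irreducible surface $Z\seq P$ with
$$\td(Z/\kk)\leq m-u,\qquad \td(\psi/\kk\langle Z\rangle)\geq u .$$
\end{lem}
\begin{proof}
Put $U=U_\psi$, $U_A=U\cap H^0(A)$ and $j=m-u\leq u-2$. Let $x=(x_1,\dots,x_i)$ be a very general point of $C^i$, with $i\in\{j,j+1\}$. Since $U/U_A\seq H^0(N_\psi/A)$ has dimension $j$, every element of $U$ vanishing at $x$ lies in $U_A$. So $U(-x)=U_A(-x)$, and this space has dimension $u-i\geq 1$.

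Consider the evaluation map $\cC^i\to P^i$ from the $i$-th fibre power of $\cC$ over $T$. By generic smoothness, its fibre through $(\psi,x)$ is smooth at that point, with tangent space $U(-x)$. This space generates a subsheaf of rank one. So the curves parametrized by the component of the fibre through $(\psi,x)$ sweep out an irreducible surface $Z(x)$.

The surface $Z(x_1,\dots,x_{j+1})$ is contained in, hence equal to, each surface obtained by omitting one of the points. Exchanging the points one at a time, we see that $Z:=Z(x_1,\dots,x_j)$ depends only on $\psi$. Thus $\psi\mapsto Z$ is a rational map from $T$ to the Hilbert scheme of $P$. It is constant on the components of the general fibres of $\cC^j\to P^j$, so its differential kills $U_A(-x)$ for all very general $x\in C^j$. As $j<u$, these subspaces span $U_A$. This proves the first inequality, and the second follows from it.
\end{proof}

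\section{Vector bundles with many sections}\label{bundles}

This section concerns curves alone. Its main result is Proposition \ref{subbundle}. Let $C$ be a smooth curve of genus $h\geq 37$, defined over $\kk$, with the following property.
\begin{itemize}
\item[$(*)$] There is no morphism from $C$ onto a smooth curve of genus $\gamma\geq 0$ which has degree two with $2\gamma+3\leq h$, or degree three with $3\gamma+10\leq h$.
\end{itemize}
For a line bundle $A$ of degree $d$ with $h^0(A)=r+1$, write $\nu(A):=d-2r$.

\begin{lem}\label{castelnuovo}
Let $A$ be a line bundle on $C$ of degree $d\leq h-1$ with $h^0(A)=r+1\geq 1$, and put $w=\td(A/\kk)$.
\begin{enumerate}
\item We have $\nu(A)\geq r+w-1$.
\item If $3\nu(A)+3<h$, then $2r\leq\nu(A)+2$.
\end{enumerate}
\end{lem}
\begin{proof}
Removing a base point lowers $\nu(A)$ by one and $w$ by at most one. So we may assume that $A$ is base point free, and that $r\geq 1$. Let $\varphi:C\to C'$ be the map onto the normalization of the image of $C$ under $|A|$, let $\kappa$ be its degree, and let $\gamma$ be the genus of $C'$. Then $A=\varphi^*A'$, where $h^0(A')=r+1$ and $d'=\deg A'=d/\kappa$. If $\kappa=2$, then $A'$ is special, for otherwise $2(r+\gamma)=d\leq h-1$, contrary to $(*)$.

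(1) We must show $d\geq 3r+w-1$. The tangent space of $W^r_d(C)$ at $A$ is the annihilator of the image of
$$\mu:H^0(A)\otimes H^0(K_C-A)\to H^0(K_C),$$
so $w\leq h-\operatorname{rank}\mu$. Recall that this description and Hopf's lemma give $\dim W^r_d\leq d-2r$ at any complete special series, on any curve \cite[Ch.\ IV]{acgh}.

Suppose $\kappa=1$, and let $D\in|A|$ be general. It imposes $r$ conditions on $|A|$. It imposes at least $r$ conditions on $|K_C-A|$: this follows from $h^0(K_C-A)\geq r+1$ if $h^0(K_C-2A)=0$, and from Hopf's lemma otherwise. By the uniform position theorem \cite[Ch.\ III]{acgh}, any $r$ points of $D$ impose independent conditions on both series. We have $d\geq 2r$ by Clifford's theorem, and taking products shows that any $2r-1$ points of $D$ impose independent conditions on the image of $\mu$. This image contains $H^0(K_C-D)$. Hence $\operatorname{rank}\mu\geq (h-d+r)+(2r-1)$, as required.

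Suppose $\kappa\geq 2$ and $\gamma\geq 1$. Up to isomorphism of the target, $C$ has only countably many maps onto irrational curves. So $\varphi$ is defined over $\kk$ and $w=\td(A'/\kk)$. If $\kappa\geq 3$, use $w\leq d'-r$ to get $d\geq 3r+3w$. If $\kappa=2$, use $w\leq d'-2r$ to get $d\geq 4r+2w$.

Finally, if $\gamma=0$, then $\kappa\geq 3$ and $A$ is the $r$-th power of a complete pencil of degree $\kappa$. Thus $w\leq\kappa-2\leq r(\kappa-3)+1=d-3r+1$.

(2) Suppose $d\leq 4r-3$, so that $\kappa\leq 3$. If $\kappa=1$, then $d\geq 3r-1$ by (1), and Castelnuovo's bound reads
$$h\leq\sum_{i\geq 1}\max\{0,\,d-1-i(r-1)\}=3(d-1)-6(r-1)=3\nu(A)+3,$$
a contradiction. If $\kappa\geq 2$ and $A'$ is special, then $d\geq 4r$ by Clifford's theorem. There remains the case $\kappa=3$, $d=3(r+\gamma)$. Here $r\geq 3\gamma+3$, so $\nu(A)\geq 6\gamma+3$ and $h>18\gamma+12$, contrary to $(*)$.
\end{proof}

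\begin{prop}\label{subbundle}
Let $N$ be a vector bundle on $C$ of rank at most three and degree at most $2h-2$, generated by a subspace $U\seq H^0(N)$ of dimension $m$. If $3m\geq 2h+10$, then there is a line subbundle $A\seq N$ with
$$2\dim(U\cap H^0(A))\geq 3m-h-9 .$$
\end{prop}
\begin{proof}
In rank one we have $m\leq h$ and we take $A=N$. So assume that the rank is two or three, and enlarge $\kk$ so that $N$ and $U$ are defined over it.

Let $j_1$ be the largest integer such that a nonzero element of $U$ vanishes at $j_1$ very general points. Let $A_1\seq N$ be the line subbundle spanned by such a section. In rank three, define $j_2$ and $A_2\seq N/A_1$ in the same way from the image of $U$ in $H^0(N/A_1)$, and let $A_3$ be the remaining quotient. In rank two, put $A_2=N/A_1$ and $A_3=\cO_C$. All the $A_i$ are effective. Write
$$d_i=\deg A_i,\quad r_i=h^0(A_i)-1,\quad \nu_i=\nu(A_i),\quad w_i=\td(A_i/\kk).$$
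A divisor of $|A_1|$ contains $j_1$ very general points, so $j_1\leq r_1+w_1$. In rank three we likewise have $j_2\leq r_2+w_2$. Since $A_1\otimes A_2\otimes A_3=\det N$ is defined over $\kk$, we also have $w_1\leq w_2+w_3$.

Put $c=h-\sum(r_i+1)$. Then $c\leq h-m$, and the hypotheses give
\begin{equation}\label{basic}
\nu_1+\nu_2+\nu_3\leq 2c+4,\qquad m\geq 2c+10,\qquad h\geq 3c+10 .
\end{equation}
In particular Lemma \ref{castelnuovo}(2) applies whenever $\nu(A)\leq c+2$.

\emph{Step 1: some $d_l$ is at least $h$.} Otherwise all $\nu_i\geq 0$, and two of them are at most $c+2$. For these $2r_i\leq\nu_i+2$, which gives $r_i\leq\nu_i$ because $C$ is not hyperelliptic. For the third, $r_i\leq\nu_i+1$. Then $m\leq 3+\sum r_i\leq 2c+8$, contradicting \eqref{basic}.

\emph{Step 2: we have $l=1$.} Let $s,t$ be the other two indices, so that $d_s,d_t\leq h-2$. Put $b=h^1(A_l)$. By Riemann--Roch,
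\begin{equation}\label{rr}
\nu_l=h-r_l-b=c+3+r_s+r_t-b .
\end{equation}
We claim that $\nu_l\geq b+w_l-2$. If $b\geq 1$, this is Lemma \ref{castelnuovo}(1) for $K_C-A_l$. If $b=0$, then $\nu_l=2h-d_l\geq d_s+d_t\geq w_s+w_t\geq w_l$. Adding the claim to \eqref{rr} gives $2\nu_l\geq c+1+r_s+r_t+w_l$. Insert this, and Lemma \ref{castelnuovo}(1) for $A_s$ and $A_t$, into \eqref{basic}. We get
\begin{equation}\label{key}
3c+11\geq 3r_s+3r_t+2w_s+2w_t+w_l .
\end{equation}

If $l=2$, the right side is at least $3(r_1+w_1)+3r_3$, so $j_1+r_3\leq c+3$. At least $m-r_3-1$ independent elements of $U$ lie in a subbundle of rank two, so $m-r_3-1\leq 2j_1+2$ by the maximality of $j_1$. Thus $m\leq 2c+9$, contradicting \eqref{basic}.

If $l=3$, then $N$ has rank three. Maximality gives $m\leq 3j_1+3$ and $m-r_1-1\leq 2j_2+2$. By \eqref{basic} and \eqref{key},
$$\tfrac32m-4\geq 3c+11\geq 2j_1+(r_1+2j_2)\geq\tfrac53(m-3).$$
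So $m\leq 6$, which is absurd.

\emph{Step 3: we have $2(r_2+r_3)\leq c+5$.} If $\nu_1\leq c+2$, then $2b\leq\nu_1+4$. This is Lemma \ref{castelnuovo}(2) for $K_C-A_1$ if $b\geq 1$, and it is clear if $b=0$. Now \eqref{rr} gives $2(r_2+r_3)\leq 3\nu_1-2c-2\leq c+4$. If $\nu_1\geq c+3$, then $\nu_2+\nu_3\leq c+1$, and we apply Lemma \ref{castelnuovo}(2) to $A_2$ and $A_3$.

We conclude that
$$2\dim(U\cap H^0(A_1))\geq 2m-2(r_2+r_3+2)\geq 2m-c-9\geq 3m-h-9,$$
so we may take $A=A_1$.
\end{proof}

\section{Generic finiteness on every component}\label{main}

In this section we prove Theorems \ref{finiteness} and \ref{torelli}. We first check that the results of Section \ref{bundles} apply.

\begin{prop}\label{star}
Let $f:C\to X$ be generic, of genus $h\geq 37$. If $C$ is not hyperelliptic, then it satisfies $(*)$.
\end{prop}
\begin{proof}
Let $\varphi:C\to C'$ violate $(*)$, and write $K'=K_{C'}$. Then
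$$\varphi_*K_C=K'\oplus(K'\otimes\cE),$$
where $\cE$ is the kernel of the trace $\varphi_*\omega_{C/C'}\to\cO_{C'}$. In degree two, $\gamma\geq 1$ and $\cE$ is a line bundle of degree $h+1-2\gamma\geq 4$. In degree three, $\cE$ has rank two and degree $h+2-3\gamma\geq 12$. In that case $C$ embeds in $\proj(\cE)$ as a member of $|\cO(3)\otimes\det\cE^{-1}|$, with $\cO_C(1)=\omega_{C/C'}$ \cite{ce}. Intersecting $C$ with sections shows that every quotient line bundle of $\cE$ has degree at least $\frac13\deg\cE$. So in both cases the minimal Harder--Narasimhan slope satisfies $\mu^-(\cE)\geq 4$.

Let $W=H^0(K'^2\otimes\cE)$ be the kernel of the trace $H^0(K_C\otimes\varphi^*K')\to H^0(K'^2)$. We claim that
\begin{equation}\label{mult}
W\otimes H^0(K_C)\to H^0(K_C^2\otimes\varphi^*K')=H^0(K'^3\otimes\varphi_*\omega_{C/C'}^2)
\end{equation}
is surjective. By Butler's theorem \cite[\S 2]{butler}, $H^0(F_1)\otimes H^0(F_2)\to H^0(F_1\otimes F_2)$ is onto when $\mu^-(F_1)\geq 2\gamma$ and $\mu^-(F_2)>2\gamma$. This applies to $K'^2\otimes\cE$ and $K'\otimes\cE$. In degree three we are done, since $\varphi_*\omega^2_{C/C'}=\operatorname{Sym}^2\cE$. In degree two, $\varphi_*\omega^2_{C/C'}=\cE^2\oplus\cE$, and we also need that $W\otimes H^0(K')\to H^0(K'^3\otimes\cE)$ is onto. This is trivial for $\gamma=1$. For $\gamma\geq 2$ it follows from the base point free pencil trick, as $H^1(K'\otimes\cE)=0$.

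Spread $(f,\varphi)$ out to a family defined over $\kk$. Let $\bar e\in H^1(T_C\otimes\varphi^*T_{C'})$ be the image of $e$ under $d\varphi$. A tangent vector to the family gives a section $s\in H^0(K_C)$ and a Kodaira--Spencer class $\theta\in H^1(T_{C'})$ with $s\bar e=\varphi^*\theta$. Every $s$ occurs, and $\varphi^*\theta$ annihilates $W$. So $\bar e$ annihilates the image of \eqref{mult}, that is, $\bar e=0$. Then all $\theta$ vanish, so $C'$ is defined over $\kk$.

Compose $\varphi$ with a very general element of $\Aut^0(C')$, and set $\psi=(f,\varphi):C\to X\times C'$. Then $\td(\psi/\kk)\geq h+h^0(T_{C'})$. Since $\bar e=0$, we have $N_\psi\simeq K_C\oplus\varphi^*T_{C'}$. Also $h^0(\varphi^*T_{C'})=h^0(T_{C'})\leq 3$, because $\mu^-(\cE)>2$. Hence $U_\psi=H^0(N_\psi)$.

Lemma \ref{integrable}, applied to the summand $K_C$, gives a surface $Z\seq X\times C'$ with $\td(Z/\kk)\leq 3$ and $\td(\psi/\kk\langle Z\rangle)\geq h$. The curve $f(C)$ is not defined over $\kk\langle Z\rangle$, so $Z$ dominates $X$. It follows that $f$ is generic over $\kk\langle Z\rangle$. By Lemma \ref{fixed}, $Z$ is birational to a K3 surface $Y$ of Picard rank one. As $Z$ dominates $C'$, we have $\gamma=0$ and $\deg\varphi=3$. The lift of $C$ avoids the exceptional curves, so a fibre of $Z\to C'$ gives a divisor on $Y$ of degree $3$ on $C$. But all intersection numbers on $Y$ are even.
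\end{proof}

Generic curves can be hyperelliptic: take preimages of rational plane curves on a double plane. This case needs a separate argument. Let $q:C\to\proj^1$ be a double cover and $H=q^*\cO(1)$. Then $H^0(K_C)=H^0(\cO(h-1))$ and
\begin{equation}\label{split}
\begin{aligned}
H^1(T_C)&=H^1(\cO(1-h))\oplus H^1(\cO(-2h)),\\
H^1(T_C^2)&=H^1(\cO(2-2h))\oplus H^1(\cO(1-3h)).
\end{aligned}
\end{equation}
Multiplication by $H^0(K_C)$ respects these decompositions, and $H^1(\cO(-2h))$ is the tangent space of the hyperelliptic locus. If $f:C\to X$ is generic and $h\geq 3$, then the first component of $e$ is killed by $H^0(K_C)$, so it vanishes. Thus $e$ is the class of an extension on $\proj^1$,
$$0\to\cO(-2h)\to E\to\cO(h-1)\to 0,\qquad \deg E=-h-1 .$$

\begin{prop}\label{hyperelliptic}
In this situation, every line subbundle of $E$ has degree at most $-(h+1)/3$.
\end{prop}
\begin{proof}
Let $\cC\to T$ be the family attached to $f$, with its map $\Phi:\cC\to X$ and its hyperelliptic involution $\iota$. The map $\Phi$ is a submersion along $C$, since $K_C$ is base point free.

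\emph{Step 1: reduction to a double plane.} Let $\omega$ be the pullback to $\cC$ of a symplectic form on $X$, and let $\omega_\pm$ be its eigencomponents under $\iota$. The form $\omega_+$ descends to the $\proj^1$-fibration $\cC/\iota$, and hence to $T$. From $\omega\wedge\omega=0$ we get $\omega_+\wedge\omega_-=0$. Contract this with a tangent vector $v$ of $C$. We find $\omega_+\wedge\lambda_v=0$, where $\lambda_v$ is the linear form $s\mapsto s(v)$ on $U_f=H^0(K_C)$. The $\lambda_v$ span a space of dimension $h\geq 3$, so $\omega_+=0$.

Consequently $d\Phi$ and $d(\Phi\circ\iota)$ both have kernel $\ker\omega$. The image of $(\Phi,\Phi\circ\iota)$ in $X\times X$ is therefore a surface, stable under exchanging the factors. By Lemma \ref{fixed} its minimal model is a K3 surface of Picard rank one, \'etale over $X$ along $C$. Replacing $X$ by this surface does not change \eqref{normal}. So we may assume that $\iota$ is induced by an involution of $X$.

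A K3 surface of Picard rank one with a nontrivial automorphism is a double plane, and the automorphism is the covering involution \cite[Cor.\ 15.2.12]{huybrechts}. If $L$ is the ample generator, the fixed curve lies in $|3L|$. It contains the images of the Weierstrass points, so
\begin{equation}\label{degree}
3\deg f^*L\geq 2h+2 .
\end{equation}

\emph{Step 2: descent of a subbundle.} Suppose that $\cO(-l)\seq E$ is a line subbundle with $3l<h+1$. It destabilizes $E$, so it is unique. It maps to $\cO(h-1)$ by a nonzero form $\tau$ with $\tau e=0$. Hence $\tau:H^{-l}\to K_C$ lifts to $f^*T_X$, and the lift is unique because $\deg(T_C\otimes H^l)<0$. Its saturation is an $\iota$-invariant line subbundle $A\seq f^*T_X$ with $\deg A\geq -2l$. After shrinking $T$, this construction gives an equivariant lift $\Lambda:\cC\to\proj(T_X)$ of $\Phi$, where $\proj(T_X)$ is the bundle of tangent directions.

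Along $C$, the kernel of $d\Phi$ is the kernel of $H^0(K_C)\otimes\cO_C\to K_C$, which is $(H^{-1})^{\oplus(h-1)}$. So $d\Lambda$ restricts to a map
$$\sigma:(H^{-1})^{\oplus(h-1)}\to\Lambda^*T_{\proj(T_X)/X}|_C=A^{-2}.$$
Let $x$ be a Weierstrass point. The involution acts trivially on the source of $\sigma_x$, which injects into $U_f$. It acts on $T_{f(x)}X$ with eigenvalues $1$ and $-1$, hence by $-1$ on the target of $\sigma_x$. So $\sigma$ vanishes at $2h+2$ points. As $\deg(H\otimes A^{-2})\leq 4l+2<2h+2$, we get $\sigma=0$.

Thus the image of $\Lambda$ is an invariant surface. By Lemma \ref{fixed} its minimal model $Y$ is a K3 surface of Picard rank one, \'etale over $X$ along $C$. The tautological direction defines a saturated subsheaf of rank one in $T_Y$ which restricts to $A$ on $C$. It is a negative multiple of the ample generator, since $H^0(T_Y)=0$. The involution lifts to $Y$, so \eqref{degree} holds on $Y$ too. Therefore $2l\geq-\deg A\geq(2h+2)/3$, a contradiction.
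\end{proof}

We now extend Lemma \ref{fixed} to covers which vary with the curve.

\begin{prop}\label{moving}
Let $f:C\to X$ be generic over $\kk$, of genus $h\geq 37$. Suppose that $f$ lifts to a cover $Z\to X$ defined over $\kk'\supseteq\kk$, and put $\epsilon_0=h-\td(f/\kk')$. Assume that
\begin{enumerate}
\item $3\epsilon_0+6\leq h$, or
\item $2\epsilon_0<h$ and $C$ is not hyperelliptic.
\end{enumerate}
Then $Z$ is birational to a K3 surface.
\end{prop}
\begin{proof}
Let $Y$ be the minimal model of $Z$, with its map $\pi:Y\dashrightarrow X$. Let $R\in|K_Y|$ be the divisor of the pullback of the symplectic form. As $f(C)$ is not defined over $\kk'$, the map $f$ lifts to a curve $f_Y$ in $Y$ not contained in $R$. If $Y$ has Kodaira dimension zero, then $K_Y=0$ and $b_2(Y)\geq 21$, so $Y$ is a K3 surface.

Suppose $Y$ has Kodaira dimension one, and let $F$ be a very general fibre of its elliptic fibration. The curve $\pi(F)$ moves, so by Lemma \ref{ac} it has geometric genus one and $\td(\pi(F)/\kk)=1$. The total space of the corresponding one-parameter family is a cover $Z_0\to X$ defined over $\kk$, and $\pi$ factors through it. So $f$ lifts to $Z_0$. By Lemma \ref{fixed}, $Z_0$ is birational to a K3 surface of Picard rank one. This is impossible, since $Z_0$ is fibred in curves of genus one.

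Suppose finally that $Y$ is of general type. Put
$$\Delta=f_Y^*R,\qquad\delta=\deg\Delta,\qquad\epsilon=h-h^0(K_C-\Delta).$$
Lemma \ref{ac}, applied over $\kk'$, gives $\epsilon\leq\epsilon_0$.

Let $B\seq X$ be the branch curve of the normalization of $X$ in $\C(Y)$. Each irrational component of $B$ is dominated by a component of $R$. So the geometric genera of the components of $B$ add up to at most $h^1(\cO_R)$. Since $K_Y$ is big and nef, $h^0(\cO_R)=1$ and $h^1(\cO_R)=K_Y^2+1$. By Lemma \ref{ac},
$$\td(B/\kk)\leq K_Y^2+1 .$$
As in the proof of Lemma \ref{countable}, the pair $(Y,\pi)$ is defined over $\kk\langle B\rangle$. Applying Lemma \ref{ac} to $f_Y$ over this field gives $\td(f/\kk\langle B\rangle)\leq h-\epsilon$. Since $\td(f/\kk)=h$, we conclude that
\begin{equation}\label{branch}
K_Y^2\geq\epsilon-1 .
\end{equation}
On the other hand, $f_Y(C)^2\geq 2h-2-\delta$ by adjunction, so the Hodge index theorem gives
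\begin{equation}\label{hodge}
K_Y^2\,(2h-2-\delta)\leq\delta^2 .
\end{equation}

The divisor $\Delta$ is effective and special, with $\dim|\Delta|=\delta-\epsilon$. So $\delta\leq 2\epsilon$ by Clifford's theorem. If $\epsilon\leq 1$, this contradicts \eqref{hodge}. Hence $\epsilon\geq 2$, and \eqref{branch} and \eqref{hodge} yield
$$2h-2\leq\delta+\frac{\delta^2}{\epsilon-1}.$$
With $\delta\leq 2\epsilon$ this gives $h\leq 3\epsilon+5$, which excludes case (1).

In case (2) we have $\delta\leq 2\epsilon\leq h-1$. By Proposition \ref{star} and Lemma \ref{castelnuovo}(1), $\delta\geq 3(\delta-\epsilon)-1$, that is, $2\delta\leq 3\epsilon+1$. Therefore
$$2h-2\leq\frac{15\epsilon+17}{4}+\frac{4}{\epsilon-1}.$$
The right side is less than $72$ for $2\leq\epsilon\leq 17$, and less than $4\epsilon$ for $\epsilon\geq 18$. This contradicts $2h-2\geq\max\{72,4\epsilon\}$.
\end{proof}

The next statement combines the preceding results.

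\begin{thm}\label{product}
Let $f:C\to X$ be generic over $\kk$, of genus $h\geq 37$. Let $f':C\to X'$ be an unramified curve in a polarized K3 surface, and put
$$\kk_1=\kk\langle X'\rangle,\qquad\psi=(f,f'):C\to X\times X',\qquad m=\td(\psi/\kk_1).$$
If $3m\geq 2h+10$, then there are a K3 surface $Y$, a morphism $f_Y:C\to Y$ and K3 covers $\pi:Y\dashrightarrow X$ and $\pi':Y\dashrightarrow X'$ with $f=\pi\circ f_Y$ and $f'=\pi'\circ f_Y$.
\end{thm}
\begin{proof}
Form $U=U_\psi$ over $\kk_1$, and let $N\seq N_\psi$ be the subsheaf which it generates.

\emph{Step 1: $\deg N\leq 2h-2$.} Let $S\seq X\times X'$ be the variety swept out by the family attached to $\psi$. Each projection of $S$ is a K3 surface or an irrational curve. A covering family of rational curves on $S$ would be contracted by both projections, so $S$ is not uniruled. After shrinking, the family lifts to a covering family on a resolution $\widetilde S$, and $K_{\widetilde S}\cdot C\geq 0$ by the Miyaoka--Mori criterion \cite{mm}. The normal bundle of $C$ in $\widetilde S$ thus has degree at most $2h-2$. It contains $N$ as a subsheaf of the same rank.

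\emph{Step 2: if $C$ is hyperelliptic, then $N$ has rank one.} Let $e'$ be the class of the normal sequence of $f'$. There is an extension
$$0\to T_C\to N_\psi\to K_C^{\oplus 2}\to 0$$
with class $(e,-e')$. Projecting this class to the second summands in \eqref{split} defines an extension on $\proj^1$,
$$0\to\cO(-2h)\to G\to\cO(h-1)^{\oplus 2}\to 0 .$$
We have $E\seq G$ and $\deg G=-2$. Also $U\seq H^0(G)$, as subspaces of $H^0(K_C)^{\oplus 2}$.

Let $G^+$ be the sum of the nonnegative summands of $G$. It has rank at most two. If its rank is two, then $\deg G^+\geq m-2$, so $G/G^+$ has degree at most $-m$. The map $E\to G/G^+$ is nonzero because $\deg E<0$. Its kernel has degree at least $m-h-1>-(h+1)/3$, contrary to Proposition \ref{hyperelliptic}.

So $G^+$ has rank one, and the image of $N$ in $K_C^{\oplus 2}$ is a line bundle, of degree at most $2h-2$. If $N\cap T_C\neq 0$, then $N$ is a globally generated bundle of rank two and degree at most zero. This would give $m\leq 2$. Hence $N$ has rank one.

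\emph{Step 3: construction of the surface.} There is a line subbundle $A\seq N_\psi$ for which $u=\dim(U\cap H^0(A))$ satisfies
$$u=m\quad\text{if $C$ is hyperelliptic},\qquad 2u\geq 3m-h-9\geq h+1\quad\text{otherwise}.$$
The first case is Step 2. The second follows from Step 1 and Propositions \ref{star} and \ref{subbundle}, after saturating. In both cases $2u\geq m+2$ and $m-u\leq(h+17)/6$.

Lemma \ref{integrable} gives a surface $Z\seq X\times X'$ containing $\psi(C)$. Put $\kk'=\kk_1\langle Z\rangle$. Since $\td(X'/\kk)\leq 19$, we have
$$\td(f/\kk')\geq h-19-(m-u)>0 .$$
So $Z$ dominates $X$, and therefore $\td(f/\kk')=\td(\psi/\kk')\geq u$. Now Proposition \ref{moving} applies, through condition (1) if $C$ is hyperelliptic and through (2) otherwise. Thus $Z$ is birational to a K3 surface $Y$, to which $\psi$ lifts. The map $Y\dashrightarrow X'$ is dominant, because $Y$ cannot dominate the irrational curve $f'(C)$.
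\end{proof}

\begin{proof}[Proof of Theorem \ref{finiteness}]
Let $[(f:C\to X,L)]$ be a very general point of a component $I\seq\cT$. Then $f$ is generic over $\kk=\overline{\mathbb{Q}}\langle X\rangle$. Let $\Sigma$ be a component of the fibre of $\eta|_I$ through this point, and put $d=\dim\Sigma$. Let $[(f':C\to X',L')]$ be a very general point of $\Sigma$. Then $\td(X',f,f'/\kk)=h+d$, so in the notation of Theorem \ref{product}
$$m\geq h+d-19 .$$
Suppose $d>22-h/3$. Then $3d\geq 67-h$, so $3m\geq 2h+10$ and the theorem provides $Y$, $f_Y$, $\pi$ and $\pi'$. By Lemma \ref{countable}, the surfaces $Y$, $X'$ and the maps $\pi$, $\pi'$ are defined over $\kk$. There are finitely many lifts of $f$ to $Y$, so $f_Y$ and $f'$ are defined over $\kk\langle f\rangle$. Hence $d=0$.

This proves $d\leq\max\{0,22-h/3\}$. For $h\geq 64$ the right side is less than one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{torelli}]
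Choose a field $\kk$ over which $X$ is defined, so that $f$ is generic over $\kk$, and choose a polarization on $X'$. Then $m\geq h-19$, and $3(h-19)\geq 2h+10$ for $h\geq 67$. Apply Theorem \ref{product}.
\end{proof}

\section{Generic injectivity of the morphism $\eta$}

To pass from Theorem \ref{torelli} to Theorem \ref{injectivity}, we must rule out nontrivial K3 covers.

\begin{lem}\label{numerical}
Let $f:C\to X$ be generic, of genus $h\geq 2$, with $f_*C\in|kL|$ for the ample generator $L$. If $k^2\leq 2h-2$, then every K3 cover $\pi:Y\dashrightarrow X$ to which $f$ lifts is an isomorphism.
\end{lem}
\begin{proof}
By Lemma \ref{countable} we may apply Lemma \ref{fixed} to a resolution $\tilde\pi:\widetilde Y\to X$ of $\pi$. The group $\operatorname{Pic}(\widetilde Y)$ has an orthogonal basis consisting of the pullback $M$ of the ample generator of $Y$ and of exceptional classes $E_i$ with $E_i^2=-1$. Write $\tilde\pi_*M=bL$ and $\tilde\pi_*E_i=b_iL$ with $b,b_i\in\mathbb{Z}$. By the projection formula,
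$$0<(\tilde\pi^*L)^2=(L^2)^2\Big(\frac{b^2}{M^2}-\sum b_i^2\Big).$$
The lift of $C$ avoids the exceptional curves, so its class is $aM$ with $ab=k$. Then $a^2b^2\leq 2h-2\leq a^2M^2$, and all the $b_i$ vanish. So $\tilde\pi$ contracts the exceptional curves, and $\pi$ is a morphism. It is \'etale because both canonical bundles are trivial, and $X$ is simply connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{injectivity}]
(1) Let $[(f,L)]$ be a very general point of a component, and let $[(f',L')]\in\cT$ have the same image under $\eta$. Take $Y$, $\pi$ and $\pi'$ as in Theorem \ref{torelli}. By Lemma \ref{countable} they and $X'$ are defined over $\kk=\overline{\mathbb{Q}}\langle X\rangle$. The three surfaces have transcendental lattices of the same rank, and $\td(f'/\kk)=\td(f_Y/\kk)=h$. So $f'$ is generic too. By Lemma \ref{numerical}, both $\pi$ and $\pi'$ are isomorphisms, and the two points coincide.

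(2) We may assume $k^2>2h-2$, so that $h-3\leq p(g,k-1)$. Let $(X,L)$ be very general in $\mathcal{B}_g$. By \cite{chen} there are generic curves $f_1:C_1\to X$ of genus two in $|L|$ and $f_2:C_2\to X$ of genus $h-3$ in $|(k-1)L|$. Choose them independently. Both families map submersively to $X$, so the two images meet transversally, at points which are smooth on both. Gluing $C_1$ and $C_2$ over two of these points gives an unramified stable map $f_0$ of arithmetic genus $h$ and class $kL$.

The space of stable maps to $X$ has dimension at least $h$ at $f_0$, by \cite[Prop.\ 3.1]{kemeny}. Nearby maps are unramified with reduced image cycle, so they are determined by their images up to finitely many choices. If such a map has singular domain, then the geometric genera of its components add up to $h-1$. By Lemma \ref{ac} these maps move in dimension at most $h-1$. Hence $f_0$ is a specialization of a generic curve $f$ of genus $h$. Let $I\seq\cT$ be the component containing $f$.

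Suppose $f$ lifts to a K3 cover of $X$. The cover is defined over $\overline{\mathbb{Q}}\langle X\rangle$. On a resolution of it, the lifted curve therefore specializes to an effective cycle with push-forward $f_1(C_1)+f_2(C_2)$. So $f_1$ lifts as well, and the cover is an isomorphism by Lemma \ref{numerical}. The same holds for every point of $I$ which is Zariski dense over $\overline{\mathbb{Q}}$, since these points are all conjugate to $f$.

Let $f'\in I$ have the same image as $f$ under $\eta$. By Theorem \ref{finiteness}, $\td(C/\overline{\mathbb{Q}})=\dim I$, so $f'$ is also Zariski dense in $I$ over $\overline{\mathbb{Q}}$. Both covers in Theorem \ref{torelli} are then isomorphisms, and $f$ and $f'$ are the same point of $I$.
\end{proof}

\end{document}
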